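\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theoremu}{Theorem}
\newtheorem*{corollaryu}{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathbb D}\newcommand{\BB}{\mathbb B}
\newcommand{\sB}{\mathscr B}\newcommand{\sD}{\mathscr D}\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}\newcommand{\sG}{\mathscr G}\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}\newcommand{\sN}{\mathscr N}\newcommand{\sQ}{\mathscr Q}
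\newcommand{\sX}{\mathscr X}
\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}\newcommand{\cV}{\mathcal V}
\newcommand{\fP}{\mathfrak P}\newcommand{\fU}{\mathfrak U}\newcommand{\fV}{\mathfrak V}
\newcommand{\bD}{\mathbf D}\newcommand{\bL}{\mathbf L}\newcommand{\bR}{\mathbf R}
\newcommand{\LD}{\underrightarrow{\mathbf{LD}}^b_{\Q,\mathrm{qc}}}
\newcommand{\Dbul}{\widehat{\sD}^{(\bullet)}_{\fP}}
\newcommand{\Ddag}{\sD^\dagger_{\fP\Q}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\renewcommand{\sp}{\mathrm{sp}}
\newcommand{\Lsp}{\bL\hat{\sp}^*}
\newcommand{\cons}{\mathrm{cons}}\newcommand{\conv}{\mathrm{conv}}
\newcommand{\coh}{\mathrm{coh}}\newcommand{\hol}{\mathrm{hol}}\newcommand{\qc}{\mathrm{qc}}
\newcommand{\rH}{\mathrm H}
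\newcommand{\tube}[1]{\left]#1\right[}
\newcommand{\isomto}{\overset{\cong}{\longrightarrow}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Loc}{Loc}\DeclareMathOperator{\Rig}{Rig}
\DeclareMathOperator*{\colim}{colim}

\title[Riemann--Hilbert for quasi-coherent arithmetic $\sD$-modules]{A Riemann--Hilbert correspondence for quasi-coherent arithmetic $\sD$-modules and duality for constructible isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lazda's overconvergent Riemann--Hilbert correspondence identifies overholonomic complexes of Frobenius type on a smooth formal scheme with constructible complexes of Frobenius type on its generic fibre. We extend it to an equivalence on Berthelot's category of bounded quasi-coherent complexes, with no hypothesis of Frobenius type, holonomicity or coherence. The target consists of complexes with convergent connection which remember their bounded families of sections, and it contains the constructible complexes as a full subcategory. This extra structure cannot be dropped: we show that the original functor is not full on coherent complexes, or even on holonomic ones. We also give a formula for Verdier duality of constructible isocrystals, which answers a question of Lazda and completes their six operations.
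\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a complex manifold, the Riemann--Hilbert correspondence identifies regular holonomic complexes of $\sD$-modules with constructible complexes of sheaves. A general coherent $\sD$-module has infinite dimensional spaces of solutions, and these carry a topology which the underlying sheaves forget. Prosmans and Schneiders \cite{PS00} showed that if the topology is retained, then every perfect complex of $\sD^\infty$-modules can be rebuilt from its solutions. This article is about the corresponding question in $p$-adic cohomology.

Let $\cV$ be a complete discrete valuation ring of mixed characteristic, with fraction field $K$ and perfect residue field, and let $\fP$ be a smooth formal $\cV$-scheme of relative dimension $d$. Berthelot's two kinds of $p$-adic coefficients live in different places: isocrystals on the generic fibre $\sX=\fP_K$, and arithmetic $\sD$-modules on $\fP$. Le Stum \cite{LS14,LS16} introduced constructible isocrystals, conjectured that in the presence of Frobenius they correspond to suitable complexes of $\sD^\dagger$-modules, and proved this for curves. Abe and Lazda \cite{AL22} attached a complex of $\sD^\dagger$-modules to any constructible isocrystal. Lazda \cite{Laz23} then defined a functor in the opposite direction,
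\[ \sp^!\colon \LD(\Dbul)\to \bD(\sD_\sX), \]
on Berthelot's category of quasi-coherent complexes. His main theorem says that it restricts to an equivalence $\bD^b_{\hol,F}(\fP)\cong\bD^b_{\cons,F}(\fP)$ between overholonomic and constructible complexes of Frobenius type. The proof goes through semistable reduction for $F$-isocrystals, and so only reaches the first term of the chain
\[ \bD^b_{\hol,F}(\fP)\subset \bD^b_\coh(\Ddag)\subset \LD(\Dbul). \]

We extend the correspondence to the last term. To do so we keep track of bounded families of sections, by an elementary device. Fix a large index set $I$, and let $\sD^\sharp_\sX$ be the sheaf of bounded $I\times I$ matrices of finite order differential operators, each of whose rows tends to zero. It acts on the bounded $I$-indexed families of sections of any Banach module with connection. A matrix unit $e$ satisfies $e\sD^\sharp_\sX e=\sD_\sX$, so a complex $\sF$ of $\sD_\sX^\sharp$-modules has an underlying complex $e\sF$ of $\sD_\sX$-modules. The left adjoint $\sF\mapsto\sF^\natural$ of this operation embeds $\bD(\sD_\sX)$ fully faithfully in $\bD(\sD^\sharp_\sX)$.

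Inside $\bD^b(\sD^\sharp_\sX)$ we define a full subcategory $\bD^b_\conv(\fP)$ of \emph{convergent complexes}. These are quasi-coherent, and their cohomology is presented by countable unions of Banach modules on which Taylor series converge on the open unit polydisc. Our main result is the following. The subscript $I$ in it is only a bound on cardinalities: coherent complexes always satisfy it, and any given set of objects does so once $I$ is large enough.

\begin{theoremu}[\ref{thm:main}, \ref{thm:cons}]
For every smooth formal scheme $\fP$ there is an equivalence of triangulated categories
\[ \sp^!_\sharp\colon \LD(\Dbul)_I\isomto \bD^b_\conv(\fP) \]
such that $e\circ\sp^!_\sharp\cong\sp^!$. The functor $(-)^\natural$ embeds $\bD^b_\cons(\fP)$ in $\bD^b_\conv(\fP)$ as a full subcategory.
\end{theoremu}

In particular all coherent complexes of $\sD^\dagger$-modules are realised on the generic fibre; their image is described in Corollary \ref{cor:coh}. The theorem also has a consequence in which no matrices appear.

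\begin{corollaryu}[\ref{cor:plain}]
Let $\cM,\cN\in\LD(\Dbul)$. If $\sp^!\cM$ is constructible, then, with no condition on $\cN$,
\[ \Hom(\cM,\cN)\isomto\Hom_{\bD(\sD_\sX)}(\sp^!\cM,\sp^!\cN). \]
\end{corollaryu}

Together with the constructibility results of \cite[\S6]{Laz23}, this recovers Lazda's theorem (Remark \ref{rem:lazda}). One might hope that $\sp^!$ itself is fully faithful on coherent complexes, or at least on holonomic ones, so that the matrices would be unnecessary. Both hopes are false.

\begin{theoremu}[\ref{thm:counter}]
Suppose that $d\geq1$. Then $\sp^!\colon\bD^b_\coh(\Ddag)\to\bD(\sD_\sX)$ is not full. Moreover, on a neighbourhood of any closed point there are holonomic modules $\cM$ and $\delta$ such that
\[ \bR\!\Hom(\cM,\delta)=0,\qquad \Hom(\sp^!\cM,\sp^!\delta[d])\neq0. \]
\end{theoremu}

Thus constructibility of $\sp^!\cM$ suffices for the conclusion of the corollary, and holonomicity of $\cM$ does not. We do not determine the exact class of $\cM$ for which it holds.

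Lazda interpreted three of the six operations on the constructible side. In \cite[\S9.3]{Laz23} he asked for an interpretation of duality, which would give the remaining ones, and observed that it cannot be local on $\sX$. We answer this question. Let $p_0,p_1\colon\sX^2\to\sX$ be the projections, let $\sK$ be the extension by zero of the structure sheaf of the tube of the diagonal, and put
\[ \DD(\sF)=\bR p_{0*}\bR\sHom_{p_1^{-1}\sD_\sX}(p_1^{-1}\sF,\sK). \]

\begin{theoremu}[\ref{thm:dual}, \ref{cor:six}]
If $\cM\in\bD^b_\coh(\Ddag)$ and $\sp^!\cM$ is constructible, then $\sp^!\bD_\fP\cM\cong\DD(\sp^!\cM)$, naturally in $\cM$. In particular $\DD$ is an involutive anti-equivalence of $\bD^b_{\cons,F}(\fP)$.
\end{theoremu}

This statement only involves ordinary sheaves, but its proof uses the extended correspondence, in order to reduce to the non-holonomic module $\cM=\Ddag$.

The closest result to our main theorem, other than Lazda's, is due to Qin \cite{Qin26}. He identifies quasi-coherent sheaves on his arithmetic de Rham stack with solid overconvergent crystals and, for realisable varieties, with solid modules over a ring $\sD^\dagger$; for solid arithmetic $\sD$-modules see also \cite{Kol26}. Those are new categories, and a precise comparison with the overholonomic theory is not attempted in \cite{Qin26}. Our theorem concerns Berthelot's own category and Lazda's functor, for proper and non-proper $\fP$, and convergence appears in it as a property of a connection. Bornological methods of the same kind have been applied to Ardakov and Wadsley's $\sD$-modules in \cite{Bod21,Soo25,Wie25}, and our matrix rings are a concrete substitute for Schneiders' left heart \cite{Sch99}. The key computation, Proposition \ref{prop:epi}, is an instance of Taylor's method \cite{Tay72} for showing that a completion is a localisation, used in non-archimedean geometry in \cite{BK17}. The proof of Theorem \ref{thm:cons} adapts the construction of $\sD^\dagger$-actions in \cite{AL22}. Kummer connections with Liouville exponent, which we use in \S\ref{sec:counter}, are a standard source of counterexamples going back in this subject to Berthelot; see \cite{BB18} for a recent use.

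The article is organised as follows. In \S\ref{sec:prelim} we set up the functional analysis. In \S\ref{sec:conv} we define convergent complexes and show that constructible complexes are among them. In \S\ref{sec:rig} we construct $\sp^!_\sharp$, and in \S\ref{sec:RH} we prove that it is an equivalence. Duality is treated in \S\ref{sec:dual}, and the counterexample in \S\ref{sec:counter}.

\subsection*{Notation and conventions}

\begin{itemize}
\item We write $\varpi$ for a uniformiser of $\cV$, normalise $|p|=p^{-1}$, and put $\gamma=|p|^{1/(p-1)}$. Radii lie in $\sqrt{|K^\times|}$, and $\BB(\rho)$ is the closed polydisc of dimension $d$ and radius $\rho$. A lift of Frobenius to $K$ is needed only where the subscript $F$ occurs.
\item The formal scheme $\fP$ is separated, quasi-compact and smooth of pure relative dimension $d$, with special fibre $P$. Its generic fibre $\sX$ is an adic space. Tubes, constructible isocrystals and the categories $\bD^b_\cons$, $\bD^b_{\cons,F}$ and $\bD^b_{\hol,F}$ are those of \cite{Laz23}.
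\item A \emph{chart} is an affine open $\fU\subset\fP$ with \'etale coordinates $t_1,\ldots,t_d$. The dual derivations are $\partial_i$, and $\partial^{[\nu]}=\partial^\nu/\nu!$ for $\nu\in\N^d$. An \emph{affinoid} is an affinoid open subset of the generic fibre of a chart.
\item We use freely that cohomology commutes with filtered colimits of sheaves on spectral spaces, and with cofiltered limits of such spaces \cite[Chapter 0, \S3.1]{FK18}. Quasi-compact opens of $\sX$ have cohomological dimension at most $d$, so on them $\bR\Gamma$ commutes with direct sums of unbounded complexes.
\item We fix a set $I$ whose cardinality satisfies $(\#I)^{\aleph_0}=\#I\geq\#K$, and an element $0\in I$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{LB-spaces and matrices}

An \emph{LB-space} is a $K$-vector space $V$ with $\#V\le\#I$, given as an increasing union of Banach spaces $V_0\subset V_1\subset\cdots$ with continuous inclusions. A subset is \emph{bounded} if it is a bounded subset of some $V_n$, and a morphism is a linear map preserving bounded subsets. In an LB-algebra or an LB-module, products of bounded sets are required to be bounded. Kernels and countable direct sums are formed in the obvious way.

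Since $K$ is discretely valued, each $V_n$ is isomorphic to the space $c_0(J)$ of null families indexed by some $J\subset I$ \cite[Proposition 10.1]{Sch02}. Hence completed tensor products of Banach spaces preserve injections, and $V\hot V'=\bigcup_nV_n\hot V'_n$ is again an LB-space.

We write $V^\flat$ for the space of bounded families $(v_i)_{i\in I}$ in $V$, viewed as columns, and put $V^\sharp=(V\hot c_0(I))^\flat$. Thus $V^\sharp$ consists of the $I\times I$ matrices which, in some $V_n$, are bounded and have all rows tending to zero. If $R$ is an LB-algebra and $E$ a left LB-module, then matrix multiplication makes $R^\sharp$ a ring and $E^\flat$ an $R^\sharp$-module. We regard these as an abstract ring and an abstract module. The matrix unit $e\in K^\sharp$ in position $(0,0)$ satisfies
\[ eE^\flat=E,\qquad R^\sharp e=R^\flat,\qquad eR^\sharp e=R. \]

\begin{lemma}\label{lem:exact}
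A sequence of morphisms of LB-spaces which is exact as a sequence of vector spaces remains exact after applying $-\hot T$ for an LB-space $T$, or $(-)^\flat$, or $(-)^\sharp$.
\end{lemma}

\begin{proof}
These functors commute with kernels, so it suffices to consider a surjection $f\colon V'\to V$. Fix $n$. The images in $V_n$ of the Banach spaces $G_l=\{(v',v)\in V'_l\times V_n : f(v')=v\}$ cover $V_n$. By Baire's theorem one of them is not meagre, so by the open mapping theorem some $G_l\to V_n$ is surjective and open. As $V_n\cong c_0(J)$, it has a continuous linear section. So each inclusion $V_n\to V$ lifts to a morphism $V_n\to V'$, and this implies all the claims.
\end{proof}

\begin{lemma}\label{lem:mod}
Let $R$ be an LB-algebra.
\begin{enumerate}
\item For an LB-space $V$, the $R^\sharp$-module $(R\hot V)^\flat$ is flat. For a right LB-module $N$, multiplication gives $N^\sharp\otimes_{R^\sharp}(R\hot V)^\flat\cong(N\hot V)^\flat$.
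\item An $R^\sharp$-module is countably presented if and only if it is the cokernel of $E_1^\flat\to E_0^\flat$ for some morphism $E_1\to E_0$ of LB-modules. Such modules are stable under kernels, extensions and countable colimits.
\item An $R^\sharp$-module is countably presented if and only if it is so over $K^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $V=c_0(I)$ we have $(R\hot V)^\flat=R^\sharp$, and (1) is clear. The general case follows by passing to direct summands and increasing unions.

Put $F=\bigoplus_\N R\hot c_0(I)$, so that $F^\flat$ is free of countable rank. For any LB-module $E$ we have
\[ \Hom_R(F,E)=(E^\flat)^\N=\Hom_{R^\sharp}(F^\flat,E^\flat). \]
There is a surjection $F\to E$, and another from $F$ onto its kernel, so $E^\flat$ is countably presented by Lemma \ref{lem:exact}. These two facts give the equivalence in (2). They also show that the kernel of any endomorphism of $F^\flat$ is countably generated. Stability under kernels follows from this just as for finitely presented modules over a coherent ring, and the other stabilities hold over any ring.

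By (2), $F^\flat$ is countably presented over $K^\sharp$, which gives one direction of (3). Conversely, an $R^\sharp$-module which is countably presented over $K^\sharp$ is a quotient of $F^\flat$, and the kernel is countably generated over $K^\sharp$, hence over $R^\sharp$.
\end{proof}

\subsection{Differential operators on a chart}

For a chart $\fU$ we use the notation
\[ A=\Gamma(\fU_K,\cO_\sX),\quad D=\Gamma(\fU_K,\sD_\sX),\quad D_m=\Gamma(\fU,\widehat\sD^{(m)}_{\fP\Q}),\quad D^\dagger=\bigcup_mD_m. \]
These are LB-algebras, $D$ being filtered by order. Recall from \cite{Ber96} that $D_m$ consists of the series $\sum a_\nu\partial^{\langle\nu\rangle}$ with $a_\nu\to0$ in $A$, where $\partial^{\langle\nu\rangle}=\lfloor\nu/p^m\rfloor!\,\partial^{[\nu]}$. Put $r_m=\gamma^{1-p^{-m}}$. By Legendre's formula, the ratio of $|\nu!/\lfloor\nu/p^m\rfloor!|$ to $r_m^{|\nu|}$ lies between two positive constants. Writing $\xi_i$ for $\partial_i$, we therefore have
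\[ D=A\hot K[\xi],\qquad D_m=A\hot W_m,\qquad D^\dagger=A\hot W, \]
where $W_m=K\langle r_m^{-1}\xi\rangle$ is the ring of functions on $\BB(r_m)$, and $W=\bigcup_mW_m$.

\begin{proposition}\label{prop:epi}
Let $S$ be $D_m$ or $D^\dagger$. Then multiplication is an isomorphism $S^\sharp\otimes^\bL_{D^\sharp}S^\sharp\to S^\sharp$. Consequently, restriction of scalars $\bD(S^\sharp)\to\bD(D^\sharp)$ is fully faithful, and $S^\sharp$-modules form a full subcategory of $D^\sharp$-modules which is stable under kernels, colimits and extensions.
\end{proposition}

\begin{proof}
For $R=D$ or $D_m$, let $C_R$ be the Koszul complex of the commuting left $R$-linear operators
\[ \zeta_i\colon R\hot W_m\to R\hot W_m,\qquad Q\otimes w\mapsto Q\partial_i\otimes w-Q\otimes\partial_iw. \]
A linear change of variables identifies $R\hot W_m$ with $(A\hot W_m)[\zeta]$ if $R=D$, and with $(A\hot W_m)\langle r_m^{-1}\zeta\rangle$ if $R=D_m$. So in both cases multiplication makes $C_R$ a resolution of $D_m$. By Lemmas \ref{lem:exact} and \ref{lem:mod}(1), $C_D^\sharp$ is a flat resolution of $D_m^\sharp$ over $D^\sharp$, and $D_m^\sharp\otimes_{D^\sharp}C_D^\sharp=C_{D_m}^\sharp$ is again a resolution of $D_m^\sharp$. This proves the first claim for $D_m$. It follows for $D^\dagger$ because $D^{\dagger\sharp}=\bigcup_mD_m^\sharp$.

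The rest is formal (compare \cite[\S4]{GL91}). The counit $S^\sharp\otimes^\bL_{D^\sharp}M\to M$ is an isomorphism for every $M\in\bD(S^\sharp)$, so restriction is fully faithful. In particular it preserves $\Hom$ and $\Ext^1$ between modules.
\end{proof}

\begin{definition}
An LB-module $E$ over $D$ is \emph{convergent} if, for every bounded $B\subset E$ and every $\eta<1$, the set
\[ \{c\,\partial^{[\nu]}v : v\in B,\ \nu\in\N^d,\ c\in K,\ |c|\le\eta^{|\nu|}\} \]
is bounded.
\end{definition}

This is the usual condition that the Taylor series $\sum\partial^{[\nu]}v\,z^\nu$ converge for $|z|<1$. It is equivalent to asking that $\bigcup_\nu\partial^{\langle\nu\rangle}B$ be bounded for each level $m$. Since $D$ is dense in $D_m$, it holds exactly when $E$ is an LB-module over $D^\dagger$, and morphisms between such modules are $D^\dagger$-linear. In particular it is independent of the coordinates.

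\subsection{Sheaves of matrices}\label{ss:sheaves}

Let $V$ be an LB-space. By Tate's acyclicity theorem and Lemma \ref{lem:exact}, the assignments $U\mapsto\cO(U)\hot V$ and $U\mapsto(\cO(U)\hot V)^\flat$ on affinoids define sheaves with no higher cohomology on affinoids. In particular we obtain sheaves $\cO_\sX^\flat$, $\sD_\sX^\flat$ and sheaves of rings $\cO^\sharp_\sX\subset\sD^\sharp_\sX$.

The exact functor $\sF\mapsto e\sF$ from $\bD(\sD_\sX^\sharp)$ to $\bD(\sD_\sX)$ has the left adjoint
\[ \sF^\natural=\sD^\flat_\sX\otimes^\bL_{\sD_\sX}\sF=\cO^\flat_\sX\otimes^\bL_{\cO_\sX}\sF. \]
The second equality holds because a bounded family of operators has bounded order. As $e\sF^\natural=\sF$, the functor $(-)^\natural$ is fully faithful.

Now suppose that $\fP$ is a chart. The functor $\bR\Gamma(\sX,-)\colon\bD(\sD^\sharp_\sX)\to\bD(D^\sharp)$ has the left adjoint
\[ \Loc M=\sD_\sX^\sharp\otimes^\bL_{D^\sharp}M=\cO_\sX^\sharp\otimes^\bL_{A^\sharp}M, \]
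where the second equality comes from Lemma \ref{lem:mod}(1). The unit $M\to\bR\Gamma(\sX,\Loc M)$ is an isomorphism for $M=D^\sharp$, and hence for all $M$, since both sides commute with direct sums. So $\Loc$ is fully faithful. We call the objects of its essential image \emph{quasi-coherent}. They form a triangulated subcategory closed under direct sums. Quasi-coherence of $\sF$ means that $\Loc\bR\Gamma(\sX,\sF)\to\sF$ is an isomorphism, so it only depends on the underlying complex of $\cO^\sharp_\sX$-modules.

\section{Convergent complexes}\label{sec:conv}

\subsection{Definition and first properties}

\begin{definition}\label{def:conv}
A complex $\sF\in\bD^b(\sD^\sharp_\sX)$ is \emph{convergent} if, for every chart $\fU$:
\begin{enumerate}
\item the restriction of $\sF$ to $\fU_K$ is quasi-coherent;
\item each $\rH^q(\fU_K,\sF)$ is the cokernel of $E_1^\flat\to E_0^\flat$ for a morphism $E_1\to E_0$ of convergent LB-modules.
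\end{enumerate}
We write $\bD^b_\conv(\fP)\subset\bD^b(\sD^\sharp_\sX)$ for the full subcategory of convergent complexes.
\end{definition}

By Lemma \ref{lem:mod}, condition (2) says that $\rH^q(\fU_K,\sF)$ is countably presented over $K^\sharp$, and that its $D^\sharp$-action extends to $D^{\dagger\sharp}$. By the same lemma and Proposition \ref{prop:epi}, the conditions for each chart are stable under cones, so $\bD^b_\conv(\fP)$ is triangulated.

\begin{lemma}\label{lem:conservative}
If $\sF$ is convergent and $e\sF=0$, then $\sF=0$.
\end{lemma}

\begin{proof}
With notation as in (2), the cokernel of $E_1\to E_0$ is $\rH^q(\fU_K,e\sF)=0$. By Lemma \ref{lem:exact} the map $E_1^\flat\to E_0^\flat$ is surjective. So $\bR\Gamma(\fU_K,\sF)=0$, and we conclude by (1).
\end{proof}

\subsection{Constructible complexes}

Recall from \cite[\S2]{Laz23} that a constructible isocrystal on $\fP$ is a flat $\cO_\sX$-module, and is an iterated extension of modules $i_!\sG$. Here $Z\subset P$ is locally closed, $i\colon\tube Z\to\sX$ is the inclusion of its tube, and $\sG$ is a locally free isocrystal on $\tube Z$. The localisation sequences allow us to subdivide the sets $Z$. The category $\bD^b_\cons(\fP)$ consists of the complexes in $\bD^b(\sD_\sX)$ whose cohomology sheaves are constructible isocrystals.

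\begin{theorem}\label{thm:cons}
If $\sF\in\bD^b_\cons(\fP)$, then $\sF^\natural$ is convergent.
\end{theorem}

\begin{proof}
We may suppose that $\fP$ is a chart, and check the two conditions for $\fU=\fP$. By d\'evissage we may take $\sF=i_!\sG$, with $Z=V(f_1,\ldots,f_c)\cap D(g)$ for some $f_a,g\in\Gamma(\fP,\cO_\fP)$. For $\mu,\lambda<1$ and $J\subset\{1,\ldots,c\}$, consider the Laurent domains
\[ U^J_\mu=\{|f_a|\le\mu\text{ for all }a,\ |f_a|\geq\mu\text{ for }a\in J\},\qquad U^J_{\mu,\lambda}=U^J_\mu\cap\{|g|\geq\lambda\}. \]
Let $\sF^J_\mu$ be the derived pushforward to $\sX$ of the restriction of $\sF^\natural$ to $U^J_\mu$.

The quasi-compact opens $O_\mu=\bigcup_a\{|f_a|\geq\mu\}$ decrease as $\mu\to1$. Their intersection is the tube of $P\setminus V(f_1,\ldots,f_c)$, on which $\sF^\natural$ vanishes. Hence $\sF^\natural$ is the homotopy colimit, along a sequence $\mu\to1$, of the complexes $\bR\underline\Gamma_{\sX\setminus O_\mu}\sF^\natural$. Now $\sX\setminus O_\mu\subset U_\mu^\emptyset$, and $U_\mu^\emptyset\cap O_\mu$ is covered by the $U_\mu^{\{a\}}$. By excision and the \v Cech resolution, $\bR\underline\Gamma_{\sX\setminus O_\mu}\sF^\natural$ is an iterated extension of shifts of the $\sF_\mu^J$. It is therefore enough to prove:
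\begin{enumerate}
\item[(a)] $\sF^J_\mu$ is quasi-coherent;
\item[(b)] $\bR\Gamma(\sX,\sF^J_\mu)$ is a countably presented $K^\sharp$-module in degree zero;
\item[(c)] for each $m$, this module is a $D_m^\sharp$-module once $\mu$ is close enough to $1$.
\end{enumerate}
Indeed, by Proposition \ref{prop:epi}, (c) implies that each $\rH^q(\sX,\sF^\natural)$ has a unique action of $D_m^\sharp$ extending that of $D^\sharp$, for every $m$. These actions combine to an action of $D^{\dagger\sharp}$.

We have $\tube Z\cap U^\emptyset_\mu=\bigcap_\lambda U^\emptyset_{\mu,\lambda}$. So for $\lambda$ close to $1$, $\sG$ extends from this set to a vector bundle with integrable connection on $U^\emptyset_{\mu,\lambda}$. For every affinoid $V$ we then have
\[ \bR\Gamma(V,\sF_\mu^J)=\colim_\lambda\sG(V\cap U^J_{\mu,\lambda})^\flat. \]
This proves (b).

Write $U=U^J_{\mu,\lambda}$. Since $\sG|_U$ is a summand of a free module, (a) will follow if
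\[ \cO(V)^\sharp\otimes^\bL_{A^\sharp}\cO(U)^\flat=\cO(V\cap U)^\flat. \]
We have $\cO(U)=A\langle T_1,\ldots,T_n\rangle/(h_1,\ldots,h_n)$, with each $h_j$ of the form $T_j-f$ or $1-fT_j$ for some $f\in A$. Such elements are non-zero-divisors in $C\langle T_j\rangle$ for every affinoid $A$-algebra $C$. So for every affinoid $V$, including $\sX$, the Koszul complex of the $h_j$ on $\cO(V)\langle T\rangle$ resolves $\cO(V\cap U)$. Lemmas \ref{lem:exact} and \ref{lem:mod}(1) now give the formula.

For (c), choose $\rho$ with $\gamma^{1/p^m}<\rho<1$, and let $\mu,\lambda>\rho$. The map $p_0$ and the functions $z_j=p_1^*t_j-p_0^*t_j$ identify the tube of the diagonal in $\fP^2$ with the open unit polydisc over $\sX$. On $\sX\times\BB(\rho)$ we have $|p_1^*h-p_0^*h|\le\rho$ for all $h\in\Gamma(\fP,\cO_\fP)$, so both projections map $U\times\BB(\rho)$ into $U$. By quasi-compactness, for $\lambda$ close to $1$ the convergent stratification of $\sG$ extends to a horizontal isomorphism $p_1^*\sG\cong p_0^*\sG$ on $U\times\BB(\rho)$ which is the identity on the diagonal. Such an isomorphism is given by Taylor's formula. Thus $v\mapsto\sum\partial^{[\nu]}v\,z^\nu$ is a continuous map $\sG(U)\to\sG(U)\langle\rho^{-1}z\rangle$, and $\partial^{[\nu]}$ has norm $O(\rho^{-|\nu|})$ on $\sG(U)$. By the choice of $\rho$, the operators $\partial^{\langle\nu\rangle}$ of level $m$ are uniformly bounded. So $\sG(U)$ is a Banach $D_m$-module, and (c) follows.
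\end{proof}

\section{Rigidification of quasi-coherent complexes}\label{sec:rig}

\subsection{Berthelot's category}

A complex of $\cO_\fP$-modules is quasi-coherent if it is derived $\varpi$-complete and its derived reduction modulo $\varpi$ has quasi-coherent cohomology. Let $\bD^b_\qc(\Dbul)$ be the derived category of bounded, levelwise quasi-coherent complexes of inductive systems of $\widehat\sD^{(m)}_\fP$-modules.

Let $\lambda,\chi\colon\N\to\N$ be increasing maps with $\lambda(m)\geq m$. We write $\cN_{\lambda,\chi}$ for the system with $m$th term $\cN^{(\lambda(m))}$, whose transition maps are multiplied by $p^{\chi(m+1)-\chi(m)}$. It receives a map from $\cN$, given at level $m$ by $p^{\chi(m)}$ times the transition map. The triangulated category $\LD(\Dbul)$ is obtained by inverting these maps, and its morphisms are given by
\begin{equation}\label{eq:homLD}
\Hom(\cM,\cN)=\colim_{\lambda,\chi}\Hom_{\bD(\Dbul)}(\cM,\cN_{\lambda,\chi}),
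\end{equation}
see \cite[\S4.2]{Ber02}. By \cite[4.2.4]{Ber02}, the functor $\cM\mapsto\cM^\infty=\colim_m\cM^{(m)}_\Q$ identifies the full subcategory of coherent objects with $\bD^b_\coh(\Ddag)$.

We call $\cM$ \emph{small} if $\#\rH^q(\fV,\cM^{(m)})\le\#I$ for all $q$, $m$ and open $\fV\subset\fP$. Let $\LD(\Dbul)_I$ be the full subcategory of objects isomorphic to small ones. It is triangulated and contains the coherent objects.

\subsection{The functor}

Lazda's functor is $\sp^!=\Lsp[-d]$, where
\[ \Lsp\cM=\colim_{\fP',m}\sp_{\fP'}^{-1}(\bL\hat\pi^*\cM^{(m)})_\Q. \]
Here $\pi\colon\fP'\to\fP$ runs over the admissible blowups, and $\bL\hat\pi^*$ is the derived completed pullback, which preserves quasi-coherence. The $\sD_\sX$-action comes from the fact that on each $\fP'$ the derivations $\varpi^s\partial_i$ act for $s\gg0$; see \cite[\S\S5.1, 5.2, 6.1]{Laz23} and \cite{HSS21}. We shall insert a product over $I$ into this formula.

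The stalks of $\cO_\fP$ have weak dimension at most $d+1$, and $\widehat\sD_\fP^{(m)}$ is $\cO_\fP$-flat. So any $\cM\in\bD^b_\qc(\Dbul)$ has a bounded resolution $\cF$ by systems which are levelwise $\cO_\fP$-flat. Let $G$ denote the total complex of the cosimplicial Godement resolution, and put
\[ \cG_{\fP',m}=\varprojlim_nG(\pi^*\cF^{(m)}/\varpi^n). \]
This is a bounded below complex which represents $\bL\hat\pi^*\cM^{(m)}$, and it is functorial in $\fP'$, $m$ and $\cF$. Its sections over an open $\fV'$ are the $\varpi$-adic completions of the torsion-free modules of sections of $G(\pi^*\cF^{(m)})$. In particular its terms are flasque. If $\fV'$ is affine and lies over a chart, then $\cG_{\fP',m}(\fV')_\Q$ is a complex of Banach modules over $\sD_\sX(\fV'_K)$, and
\[ \Big(\prod_I\cG_{\fP',m}(\fV')\Big)_\Q=\big(\cG_{\fP',m}(\fV')_\Q\big)^\flat \]
is a complex of $\sD^\sharp_\sX(\fV'_K)$-modules.

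\begin{definition}
We define complexes of $\sD^\sharp_\sX$-modules by
\[ \Rig\cM=\colim_{\fP',m}\sp_{\fP'}^{-1}\Big(\prod_I\cG_{\fP',m}\Big)_\Q,\qquad \sp^!_\sharp\cM=\Rig\cM[-d]. \]
\end{definition}

By construction $e\Rig\cM=\Lsp\cM$. For a quasi-compact open $U\subset\sX$ we have
\begin{equation}\label{eq:sections}
\rH^q(U,\Rig\cM)=\colim_{\fP',m}\Big(\prod_I\rH^q(\fU',\bL\hat\pi^*\cM^{(m)})\Big)_\Q,
\end{equation}
where $\fP'$ runs over the blowups containing an open $\fU'$ with generic fibre $U$. This formula shows that the construction inverts quasi-isomorphisms of resolutions, as well as the maps $\cM\to\cM_{\lambda,\chi}$. So $\Rig$ is a triangulated functor $\LD(\Dbul)\to\bD^+(\sD^\sharp_\sX)$.

Let $j\colon\fU\to\fP$ be the inclusion of a chart. The functor $\bR j_*$ preserves quasi-coherence and smallness, and commutes with $(-)_{\lambda,\chi}$. By \eqref{eq:homLD} it remains right adjoint to $j^{-1}$ after localisation.

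\begin{lemma}\label{lem:open}
The functor $\Rig$ commutes with $j^{-1}$ and with $\bR j_*$.
\end{lemma}

\begin{proof}
The first claim holds because every admissible blowup of $\fU$ extends to one of $\fP$. By adjunction it gives a map $\Rig\bR j_*\cN\to\bR j_*\Rig\cN$. Let $j'\colon\pi^{-1}\fU\to\fP'$ be the inclusion. The base change map $\bL\hat\pi^*\bR j_*\cN^{(m)}\to\bR j'_*\bL\hat\pi^*\cN^{(m)}$ is a map of derived complete complexes. It is an isomorphism modulo $\varpi$ by Tor-independent base change, hence an isomorphism. Now apply \eqref{eq:sections}.
\end{proof}

\subsection{Free systems}

Suppose that $\fP$ is a chart. Given subsets $J_0,J_1,\ldots$ of $I$, the associated \emph{free system} is $\cL=\bigoplus_m\cL_m$, where $\cL_m^{(m')}$ is the $\varpi$-adic completion of $\bigoplus_{J_m}\widehat\sD^{(m')}_\fP$ if $m'\geq m$, and is zero otherwise. It is small and quasi-coherent, and has no higher cohomology on $\fP$. Let $e_m\in K^\sharp$ be the diagonal idempotent supported on $J_m$.

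\begin{lemma}\label{lem:free}
Suppose that $\fP$ is a chart, and let $\cL$ be a free system as above.
\begin{enumerate}
\item For $\cN\in\bD^b_\qc(\Dbul)$ we have $\Hom_{\bD(\Dbul)}(\cL,\cN)=\prod_m\prod_{J_m}\rH^0(\fP,\cN^{(m)})$.
\item We have $\Rig\cL=\Loc(\bigoplus_mD^{\dagger\sharp}e_m)$.
\item Let $\cM$ be small, and let $N\in\N$. There is an exact triangle $\cQ\to\cM\to\cM'\overset{+1}\to$ in $\bD^b_\qc(\Dbul)$ such that $\cQ$ is an iterated extension of shifts of free systems, while $\cM'$, $\Rig\cM'$ and all the $\bR\Gamma(\fP,\cM'^{(m)})$ lie in degrees $\le-N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the system $\cL^\circ$ defined without completion, (1) holds by adjunction. Multiplication by $\varpi$ is invertible on the cone of $\cL^\circ\to\cL$, so this cone has no non-zero maps to any shift of the derived complete object $\cN$. This proves (1).

Each $\cL^{(m')}$ is a completed free $\cO_\fP$-module, on a set $T$ say, and $\bL\hat\pi^*\cL^{(m')}$ is the completed free $\cO_{\fP'}$-module on $T$. Let $U$ be an affinoid, and compute the cohomology on $\fU'$ in \eqref{eq:sections} using a finite affine cover. After applying $(\prod_I-)_\Q$, we get the \v Cech complex of $(\cO_\sX\hot c_0(T))^\flat$ for an affinoid cover of $U$. By \S\ref{ss:sheaves} it resolves $(\cO(U)\hot c_0(T))^\flat$. Passing to the colimit in $m'$ gives
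\[ \bR\Gamma(U,\Rig\cL)=\bigoplus_m\big(\cO(U)\hot W\hot c_0(J_m)\big)^\flat, \]
and (2) follows from Lemma \ref{lem:mod}(1).

For (3), suppose that all the $\bR\Gamma(\fP,\cM^{(m)})$ lie in degrees $\le b$. Take $J_m$ in bijection with $\rH^b(\fP,\cM^{(m)})$. By (1) there is a map $\cL[-b]\to\cM$ which is surjective on $\rH^b(\fP,-)$ at every level. Its cone is small, and satisfies the same bound with $b-1$ in place of $b$. Repeating this, we obtain $\cQ$ and $\cM'$ with every $\bR\Gamma(\fP,\cM'^{(m)})$ in degrees $\le-N$. As $P$ is affine, the derived reduction of $\cM'^{(m)}$ modulo $\varpi$ lies in degrees $\le-N$. So does its derived pullback to any blowup. By the derived Nakayama lemma, $\bR\Gamma(\fV',\bL\hat\pi^*\cM'^{(m)})$ lies in degrees $\le-N$ for every affine open $\fV'\subset\fP'$. This gives the bounds on $\cM'$ and $\Rig\cM'$.
\end{proof}

\begin{proposition}\label{prop:image}
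For any $\fP$ and any small $\cM$, the complex $\Rig\cM$ is convergent. If $\fP$ is a chart, the natural map
\begin{equation}\label{eq:global}
\colim_m\Big(\prod_I\rH^q(\fP,\cM^{(m)})\Big)_\Q\to\rH^q(\sX,\Rig\cM)
\end{equation}
is bijective for all $q$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:open} we may suppose that $\fP$ is a chart, and check Definition \ref{def:conv} for $\fU=\fP$. All the claims hold for free systems by Lemma \ref{lem:free}(2), and hence for the objects $\cQ$ of Lemma \ref{lem:free}(3). The triangle in that lemma shows that $\Rig\cM$ is bounded above, hence bounded. For fixed $q$ and large $N$, neither side of \eqref{eq:global} changes when $\cM$ is replaced by $\cQ$. This gives the bijectivity of \eqref{eq:global} and condition (2). Finally, the cone of $\Loc\bR\Gamma(\sX,\Rig\cM)\to\Rig\cM$ agrees with the corresponding cone for $\cM'$, which lies in degrees $\le d-N$. As $N$ is arbitrary, it is zero.
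\end{proof}

\subsection{Coherent complexes}

Put $\sE=\Lsp\Dbul$. On a chart this is the sheaf $\cO_\sX\hot W$, and $\Rig\Dbul=\sE^\flat=\Loc(D^{\dagger\flat})$. Both $\sE$ and $\sE^\flat$ are right $\sp^{-1}\Ddag$-modules. For a system $\cF$, a local section of $\cF^{(m)}$ defines a map to $\cF$ from the part of $\Dbul$ in levels $\geq m$. Applying $\Rig$ to these maps gives a natural transformation
\begin{equation}\label{eq:coh}
\sE^\flat\otimes^\bL_{\sp^{-1}\Ddag}\sp^{-1}\cM^\infty\to\Rig\cM,
\end{equation}
compatible with restriction to opens. It is an isomorphism for $\cM=\Dbul$.

On a chart, $\bD^b_\coh(\Ddag)$ is equivalent to the category of perfect complexes over $D^\dagger$, by Theorems A and B and the finiteness of the Tor-dimension of $D^\dagger$; see \cite[\S3.6]{Ber96} and \cite[\S4.4]{Ber00}. So it is generated by $\Ddag$ under shifts, cones and summands. It follows that \eqref{eq:coh} is an isomorphism whenever $\cM$ is coherent on each chart. Applying $e$ gives the analogous description of $\Lsp\cM$ in terms of $\sE$.

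\section{The Riemann--Hilbert correspondence}\label{sec:RH}

\subsection{The equivalence}

\begin{theorem}\label{thm:main}
For every smooth formal scheme $\fP$, the functor
\[ \sp^!_\sharp\colon\LD(\Dbul)_I\to\bD^b_\conv(\fP) \]
is an equivalence of triangulated categories, and $e\circ\sp^!_\sharp\cong\sp^!$.
\end{theorem}

\begin{proof}
The last assertion holds by construction, and we may work with $\Rig$.

\emph{Reduction to a chart.} Cover $\fP$ by finitely many charts; their intersections are again charts. By the \v Cech resolution, every object $\cN$ of the source is an iterated extension of shifts of objects $\bR j_*j^{-1}\cN$, with $j$ the inclusion of a chart. The same is true in $\bD^b(\sD^\sharp_\sX)$. By Lemma \ref{lem:open} and adjunction, full faithfulness on charts therefore implies full faithfulness on $\fP$. The essential image is then triangulated, so the same lemma reduces essential surjectivity to charts as well. From now on $\fP$ is a chart.

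\emph{Full faithfulness.} Let $\cM$ and $\cN$ be small, and choose a triangle as in Lemma \ref{lem:free}(3) with $N$ large. The complexes $\cN_{\lambda,\chi}$ are uniformly bounded below. So for $q=0,1$ both $\Hom(\cM',\cN[q])$ and $\Hom(\Rig\cM',\Rig\cN[q])$ vanish for degree reasons. We may therefore replace $\cM$ by $\cQ$, and then, by the five lemma, by a free system $\cL$. By \eqref{eq:homLD} and Lemma \ref{lem:free}(1),
\[ \Hom(\cL,\cN)=\colim_{\lambda,\chi}\prod_m\prod_{J_m}\rH^0(\fP,\cN^{(\lambda(m))}). \]
On the other side, $\bR\Gamma(\sX,\Rig\cN)$ is a bounded complex whose cohomology groups are $D^{\dagger\sharp}$-modules. By Proposition \ref{prop:epi} it belongs to the full subcategory $\bD(D^{\dagger\sharp})$ of $\bD(D^\sharp)$. As $D^{\dagger\sharp}e_m$ is projective over $D^{\dagger\sharp}$, Lemma \ref{lem:free}(2) and \eqref{eq:global} give
\[ \Hom(\Rig\cL,\Rig\cN)=\prod_me_m\rH^0(\sX,\Rig\cN)=\prod_m\colim_{m'}\Big(\prod_{J_m}\rH^0(\fP,\cN^{(m')})\Big)_\Q. \]
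Both descriptions come from evaluation on the basis of $\cL$. Hence the map between them is $p^{-\chi(m)}$ times the canonical map in the $m$th factor. It is bijective, because every function $\N\to\N$ is dominated by an increasing one.

\emph{Essential surjectivity.} A convergent complex is an iterated extension of shifts of objects $\Loc H$, where $H$ is the cokernel of a map $E_1^\flat\to E_0^\flat$ as in Definition \ref{def:conv}. The kernel $E_2$ of $E_1\to E_0$ is a convergent LB-module, and $E_2^\flat\to E_1^\flat\to E_0^\flat$ resolves $H$. So it suffices to show that $\Loc(E^\flat)$ is in the essential image for every convergent LB-module $E$.

Write $E$ as a union of Banach spaces, normed so that their unit balls $B_m$ are increasing. Let $N^{(m)}\subset E$ be the image of the completed tensor product $\Gamma(\fP,\widehat\sD_\fP^{(m)})\hot_\cV B_m$. It is bounded and contains $B_m$. It is torsion-free, and it is $\varpi$-adically complete, being the quotient of a complete module by a closed submodule. Let $\cN^{(m)}$ be the inverse limit of the quasi-coherent sheaves attached to the modules $N^{(m)}/\varpi^n$. These form a small quasi-coherent system with $\bR\Gamma(\fP,\cN^{(m)})=N^{(m)}$. By \eqref{eq:global},
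\[ \bR\Gamma(\sX,\Rig\cN)=\colim_m\Big(\prod_IN^{(m)}\Big)_\Q=E^\flat. \]
This identification is $D^\sharp$-linear, since linear maps between $\varpi$-adically complete modules are continuous. As $\Rig\cN$ is quasi-coherent, it is isomorphic to $\Loc(E^\flat)$.
\end{proof}

\subsection{Consequences}

We first describe the image of the coherent complexes. On a chart, let $\mathbf T$ be the smallest full triangulated subcategory of $\bD(\sD^\sharp_\sX)$ which contains the convergent complexes and is closed under direct sums. Say that a convergent complex $\sF$ on $\fP$ is \emph{of finite type} if, on every chart, the functor $\Hom(\sF,-)$ on $\mathbf T$ commutes with direct sums and kills every $\sG$ with $e\sG=0$.

\begin{corollary}\label{cor:coh}
The functor $\sp^!_\sharp$ is an equivalence between $\bD^b_\coh(\Ddag)$ and the category of convergent complexes of finite type.
\end{corollary}

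\begin{proof}
On a chart, $\Loc$ identifies $\bD(D^{\dagger\sharp})$ with $\mathbf T$, by Proposition \ref{prop:epi}. The functor $e\colon\bD(D^{\dagger\sharp})\to\bD(D^\dagger)$ has the fully faithful left adjoint $L=D^{\dagger\flat}\otimes^\bL_{D^\dagger}-$, and both functors preserve direct sums. The cone of $LeM\to M$ is killed by $e$. It follows that $\Hom(M,-)$ vanishes on the kernel of $e$ if and only if $M\cong LeM$. Such an $M$ is compact if and only if $eM$ is compact, that is, perfect. By \eqref{eq:coh} and Theorem \ref{thm:main}, $\Rig\cM$ is thus of finite type exactly when $\cM$ is coherent on each chart. In that case $\cM^\infty$ is coherent, and \eqref{eq:coh} identifies $\Rig\cM$ with the image of the coherent object corresponding to $\cM^\infty$.
\end{proof}

Next we return to ordinary sheaves.

\begin{corollary}\label{cor:plain}
Let $\cM,\cN\in\LD(\Dbul)$, and take $I$ large enough that both are small. If $\sp^!\cM$ is constructible, then $(\sp^!\cM)^\natural\cong\sp^!_\sharp\cM$, and
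\[ \sp^!\colon\Hom(\cM,\cN)\to\Hom_{\bD(\sD_\sX)}(\sp^!\cM,\sp^!\cN) \]
is bijective. Every object of $\bD^b_\cons(\fP)$ is of the form $\sp^!\cM$.
\end{corollary}

\begin{proof}
The counit $(\sp^!\cM)^\natural\to\sp^!_\sharp\cM$ is a map of convergent complexes by Theorem \ref{thm:cons}, and becomes an isomorphism after applying $e$. By Lemma \ref{lem:conservative} it is an isomorphism. Theorem \ref{thm:main} and adjunction now give
\[ \Hom(\cM,\cN)=\Hom((\sp^!\cM)^\natural,\sp^!_\sharp\cN)=\Hom(\sp^!\cM,\sp^!\cN). \]
If $\sF$ is constructible, then $\sF^\natural\cong\sp^!_\sharp\cM$ for some $\cM$, and so $\sF\cong\sp^!\cM$.
\end{proof}

\begin{remark}\label{rem:lazda}
By \cite[\S\S6.3, 6.4]{Laz23}, the functor $\sp^!$ maps $\bD^b_{\hol,F}(\fP)$ into $\bD^b_{\cons,F}(\fP)$. By the same reference and \cite{CT12}, its image contains the generators $i_!\sG$, where $\sG$ is a locally free isocrystal of Frobenius type on a smooth locally closed subscheme. So Corollary \ref{cor:plain} shows that the equivalence of Theorem \ref{thm:main} restricts to Lazda's equivalence $\bD^b_{\hol,F}(\fP)\cong\bD^b_{\cons,F}(\fP)$.
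\end{remark}

\section{Verdier duality}\label{sec:dual}

\subsection{The dualising kernel}

Let $\iota\colon\tube P_{\fP^2}\to\sX^2$ be the open immersion of the tube of the diagonal, and put $\sK=\iota_!\cO_{\tube P_{\fP^2}}$. This is a constructible isocrystal on $\fP^2$. We write $\boxtimes$ for $p_0^{-1}(-)\otimes_Kp_1^{-1}(-)$. The ring $\sD_\sX\boxtimes\sD_\sX$ acts on $\sK$. Likewise $\sD_\sX\boxtimes\sD^\sharp_\sX$ acts on $\sK^\natural$, the first factor acting through scalar matrices.

\begin{definition}
For $\sF\in\bD(\sD_\sX)$ and $\sG\in\bD(\sD_\sX^\sharp)$ we define objects of $\bD(\sD_\sX)$ by
\[ \DD(\sF)=\bR p_{0*}\bR\sHom_{p_1^{-1}\sD_\sX}(p_1^{-1}\sF,\sK),\qquad
\DD^\sharp(\sG)=\bR p_{0*}\bR\sHom_{p_1^{-1}\sD^\sharp_\sX}(p_1^{-1}\sG,\sK^\natural). \]
\end{definition}

The adjunction between $(-)^\natural$ and $e$ gives $\DD^\sharp(\sF^\natural)=\DD(\sF)$. Both functors commute with restriction to open subsets $\fU\subset\fP$. Indeed, the kernels vanish outside the closed set $\sp^{-1}(\Delta(P))$, whose intersection with $\fU_K\times\sX$ lies in $\fU_K\times\fU_K$.

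On the formal side, put $\cB=\Ddag\otimes_{\cO_\fP}\omega_\fP^{-1}$. It has two commuting left $\Ddag$-actions, which are exchanged by transposition. The duality functor is
\[ \bD_\fP\cM=\bR\sHom_{\Ddag}(\cM,\cB)[d], \]
where we take homomorphisms for the second action. It is an involution of $\bD^b_\coh(\Ddag)$ \cite{Vir00}, and preserves $\bD^b_{\hol,F}(\fP)$ \cite[\S4.1]{Laz23}.

We use the standard identification $\Delta_+\cO_{\fP\Q}=\Delta_*\cB$, under which the two actions are those of the two factors of $\fP^2$. For right modules, at level $m$ and modulo $\varpi^n$, this is the equality
\[ \omega\otimes_{\sD^{(m)}}(\sD^{(m)}\otimes_\cO\sD^{(m)})=\omega\otimes_\cO\sD^{(m)}, \]
and one passes to the limit in $n$ and the colimit in $m$. We also have $\bR\underline\Gamma^\dagger_P\cO_{\fP^2\Q}\cong\Delta_+\cO_{\fP\Q}[-d]$ \cite[4.4.5]{Ber02}. On overholonomic complexes of Frobenius type, $\Lsp$ takes $\bR\underline\Gamma^\dagger_P$ to $\iota_!\iota^{-1}$ \cite[\S6.4]{Laz23}. Hence $\Lsp\Delta_*\cB\cong\sK[d]$, and Corollary \ref{cor:plain} gives
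\begin{equation}\label{eq:kernel}
\Rig\Delta_*\cB\cong\sK^\natural[d].
\end{equation}

\subsection{Compatibility with duality}

\begin{theorem}\label{thm:dual}
For $\cM\in\bD^b_\coh(\Ddag)$ there is a natural isomorphism $\sp^!\bD_\fP\cM\cong\DD^\sharp(\sp^!_\sharp\cM)$. If $\sp^!\cM$ is constructible, it gives a natural isomorphism $\sp^!\bD_\fP\cM\cong\DD(\sp^!\cM)$.
\end{theorem}

\begin{proof}
The second claim follows from the first by Corollary \ref{cor:plain}. A subscript $\fP^2$ will indicate objects attached to the product.

Put $\cM^*=\bD_\fP\cM[-d]$. Evaluation $\cM^*\otimes_K\cM\to\cB$ is adjoint to a map $\cM^*\boxtimes\cM\to\Delta_*\cB$, linear over $\Ddag\boxtimes\Ddag$. Tensor this with the multiplication map $\sE\boxtimes\sE^\flat\to\sE_{\fP^2}^\flat$. By \eqref{eq:coh} and \eqref{eq:kernel}, we obtain a pairing
\[ \Lsp\cM^*\boxtimes\Rig\cM\to\Rig\Delta_*\cB\cong\sK^\natural[d], \]
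linear over $\sD_\sX\boxtimes\sD_\sX^\sharp$. Since $\Lsp\cM^*=\sp^!\bD_\fP\cM$, it is adjoint to a map
\[ a_\cM\colon\sp^!\bD_\fP\cM\to\DD^\sharp(\sp^!_\sharp\cM). \]
This is a morphism of triangulated functors, compatible with restriction to opens of $\fP$. To show that it is an isomorphism, we may therefore suppose that $\fP$ is a chart and $\cM=\Ddag$. We compute derived sections over an affinoid $U$.

Put $B=\Gamma(\fP,\cB)$. It is free of rank one over $D^\dagger$ for the first action, and is an LB-module over $D^\dagger_{\fP^2}$. The source of $a_\cM$ has derived sections
\[ \sE(U)\otimes_{D^\dagger}B=\cO(U)\hot_AB, \]
where $A$ acts through the first factor. Choose a finite resolution $Q_\bullet\to B$ by finitely generated projective $D^\dagger_{\fP^2}$-modules. Since $\Rig\cM=\Loc(D^{\dagger\flat})$, the target of $a_\cM$ has derived sections
\[ \bR\!\Hom_{D^\sharp}(D^{\dagger\flat},C),\qquad C=\bR\Gamma(U\times\sX,\Rig\Delta_*\cB)=\sE_{\fP^2}(U\times\sX)^\flat\otimes_{D^\dagger_{\fP^2}}Q_\bullet, \]
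where $D^\sharp$ acts through the second factor. Now $\sE_{\fP^2}(U\times\sX)=\sE(U)\hot D^\dagger$, so $C$ is a complex of $D^{\dagger\sharp}$-modules. By Proposition \ref{prop:epi}, evaluation at the generator $e$ of $D^{\dagger\flat}=D^{\dagger\sharp}e$ identifies $\bR\!\Hom_{D^\sharp}(D^{\dagger\flat},C)$ with
\[ eC=\sE_{\fP^2}(U\times\sX)\otimes_{D^\dagger_{\fP^2}}Q_\bullet=\cO(U)\hot_AQ_\bullet. \]
Under this identification $a_\cM$ is the map $\sE(U)\otimes^\bL_{D^\dagger}B\to\sE_{\fP^2}(U\times\sX)\otimes^\bL_{D^\dagger_{\fP^2}}B$ induced by inclusion of the first factor. Its composite with the augmentation $\cO(U)\hot_AQ_\bullet\to\cO(U)\hot_AB$ is the identity.

It remains to see that this augmentation is a quasi-isomorphism. As $A$-modules, $B$ and the $Q_n$ are summands of modules of the form $A\hot V$. By Lemmas \ref{lem:exact} and \ref{lem:mod}(1), $Q_\bullet^\flat\to B^\flat$ is a bounded exact complex of flat $A^\sharp$-modules. It stays exact after tensoring with $\cO(U)^\sharp$ and applying $e$, as required.
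\end{proof}

Let $(X,Y,\fP)$ be an l.p.\ frame in the sense of \cite{Laz23}, and let $i\colon\tube X_\fP\to\sX$ be the inclusion. Put $\DD_X=i^{-1}\circ\DD\circ i_!$. Recall from \cite[\S9.2]{Laz23} that $\sp^!$ induces an equivalence $\bD^b_{\hol,F}(X,Y)\cong\bD^b_{\cons,F}(X,Y)$. For a morphism $f\colon(X',Y')\to(X,Y)$ of pairs admitting such frames, it takes $f^!$ to $f^*$. If $Y'\to Y$ is proper, it takes $f_+$ to a shifted compactly supported de Rham pushforward, denoted there by $\bR f_\flat$.

\begin{corollary}\label{cor:six}
The functor $\DD$ is an involutive anti-equivalence of $\bD^b_{\cons,F}(\fP)$, and $\DD_X$ is one of $\bD^b_{\cons,F}(X,Y)$, independent of the frame. The functors $\bD_X$, $f^+$ and (for $Y'\to Y$ proper) $f_!$ on overholonomic complexes correspond respectively to
\[ \DD_X,\qquad\DD_{X'}\circ f^*\circ\DD_X,\qquad\DD_X\circ\bR f_\flat\circ\DD_{X'}. \]
\end{corollary}

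\begin{proof}
The claim for $\DD$ follows from Theorem \ref{thm:dual} and Remark \ref{rem:lazda}. By definition $\bD_X=\bR\underline\Gamma^\dagger_X\circ\bD_\fP$, and $\sp^!$ takes $\bR\underline\Gamma^\dagger_X$ to $i_!i^{-1}$. So $\bD_X$ corresponds to $\DD_X$. The rest follows because $\bD_X$ is involutive and independent of the frame, and $f^+$ and $f_!$ are the duals of $f^!$ and $f_+$ \cite[\S1.1]{AC18}.
\end{proof}

\section{Failure of fullness for ordinary sheaves}\label{sec:counter}

\subsection{The example}

Suppose that $d\geq1$, and let $x\in P$ be a closed point. As the residue field of $\cV$ is perfect, there is a chart $\fU$ on whose special fibre $x$ is the only common zero of the coordinates. These cut out a rigid point $y\in\fU_K$, whose residue field we call $K'$. Put
\[ \delta=\sD^\dagger_{\fU\Q}\Big/\sum_i\sD^\dagger_{\fU\Q}t_i. \]
This is a holonomic module supported at $x$, and we also regard it as a module on $\fP$. Here, as in \cite{Car11}, a coherent module is \emph{holonomic} if its dual is concentrated in degree zero. Writing operators with functions on the right shows that $\Gamma(\fU,\delta)=W\otimes_KK'$, and that $\delta$ is resolved by the Koszul complex of the $t_i$.

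Define integers $n_1=p$ and $n_{l+1}=n_l+p^{n_l^2}$, and let $\alpha\in\Z_p$ be their limit. Then $\alpha\notin\Z$, and
\begin{equation}\label{eq:alpha}
|\alpha-n_l|=p^{-n_l^2},\qquad|\alpha+n|\geq\frac1{3n}\quad(n\geq1).
\end{equation}
For the inequality, note that the $p$-adic digits of $\alpha$ are $0$ or $1$, with no two consecutive digits equal to $1$. So the least non-negative residue of $\alpha$ modulo $p^s$ is at most $\frac23p^s$, and $p^s\mid\alpha+n$ forces $n\geq p^s/3$. Put $\theta=t_1\partial_1$ and
\[ \cM=\sD^\dagger_{\fU\Q}\Big/\Big(\sD^\dagger_{\fU\Q}(\theta-\alpha)+\sum_{i\geq2}\sD^\dagger_{\fU\Q}\partial_i\Big). \]

\begin{theorem}\label{thm:counter}
\begin{enumerate}
\item The module $\cM$ is holonomic and $\bR\!\Hom(\cM,\delta)=0$, but on $\fU_K$ we have $\Hom(\sp^!\cM,\sp^!\delta[d])\neq0$.
\item The functor $\sp^!\colon\bD^b_\coh(\Ddag)\to\bD(\sD_\sX)$ is not full.
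\end{enumerate}
\end{theorem}

\subsection{An infinitely divisible section}

Until the proof of part (2), we take $\fP=\fU$. Let $W'\subset W$ be the subring of series in $\xi_1$ alone. Right multiplications by $\partial_2,\ldots,\partial_d$ form a regular sequence on $\sE$, with quotient $\sE'=\cO_\sX\hot W'$. Right multiplication by $\theta-\alpha$ on $\sE'$ is given by
\[ \sum_na_n\partial_1^{[n]}\mapsto\sum_n\big((n-\alpha)a_n+nt_1a_{n-1}\big)\partial_1^{[n]}, \]
and is injective since $\alpha\notin\Z$. The same holds with $\Ddag$ in place of $\sE$. So the Koszul complex of $\theta-\alpha,\partial_2,\ldots,\partial_d$ resolves $\cM$, and by \eqref{eq:coh} the complex $\Lsp\cM$ is the sheaf
\[ \sM=\sE'/\sE'(\theta-\alpha). \]
We write $[Q]$ for the class in $\sM$ of an operator $Q$. Put
\[ w=\sum_{l\geq1}p^{n_l}\partial_1^{[n_l-l]}\in W'. \]

\begin{lemma}\label{lem:nontorsion}
The germ of $[w]$ at $y$ is killed by no non-zero $L\in\cO_{\sX,y}[\partial_1]$.
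\end{lemma}

\begin{proof}
Suppose that $Lw=Q(\theta-\alpha)$, with $Q$ a section of $\sE'$ on the closed polydisc of radius $r<1$ around $y$. Apply both sides to the function $t_1^n$. As the coefficients of $Q$ are bounded, we get
\[ \|L(w(t_1^n))\|\le C|n-\alpha|, \]
where the norm is the Gauss norm of radius $r$, and $C$ is independent of $n$.

The polynomial $w(t_1^{n_l})$ has lowest term $c_lt_1^l$, where $c_l=p^{n_l}\binom{n_l}{l}$. By Kummer's theorem $|c_l|\geq p^{-n_l}/n_l$. Expand the coefficients of $L=\sum_ja_j\partial_1^j$ in $K'[[t_1,\ldots,t_d]]$, and let $s=\min_j(\mathrm{ord}_{t_1}a_j-j)$. Then
\[ L(t_1^n)=b(n)t_1^{n+s}+\text{higher powers of }t_1, \]
where $b$ is a non-zero polynomial with coefficients in $K'[[t_2,\ldots,t_d]]$. Choose a monomial $\tau$ in $t_2,\ldots,t_d$ whose coefficient in $b$ is a non-zero polynomial $b_0$ over $K'$. The coefficient of $t_1^{l+s}\tau$ in $L(w(t_1^{n_l}))$ is $c_lb_0(l)$. Using \eqref{eq:alpha} and $l\le n_l$, we find a constant $C'$ with
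\[ |b_0(l)|\le C'\,n_l\,(p/r)^{n_l}\,p^{-n_l^2}. \]
So $b_0(l)\to0$ as $l\to\infty$. Every tail of $\N$ is dense in $\Z_p$, so $b_0=0$, a contradiction.
\end{proof}

Let $S=K[\xi_1^{\pm1}]$, regarded as a $K[\xi]$-module on which $\xi_2,\ldots,\xi_d$ act by zero. Put $\sQ=\sD_\sX\otimes_{K[\xi]}S$.

\begin{lemma}\label{lem:Q}
There is a $\sD_\sX$-linear map $\sQ\to\sM$ which is injective on the stalk at $y$.
\end{lemma}

\begin{proof}
The sections $u_n=[t_1^n]/((\alpha+1)\cdots(\alpha+n))$ satisfy $u_0=[1]$ and $\partial_1u_{n+1}=u_n$. Write $w=\sum_j\beta_j\xi_1^j$, and define
\[ w_n=\sum_{j\geq n}\beta_j\xi_1^{j-n}\in W',\qquad v_n=[w_n]+\sum_{j<n}\beta_ju_{n-j}. \]
Then $v_0=[w]$, $\partial_1v_{n+1}=v_n$, and $\partial_iv_n=0$ for $i\geq2$. So $\xi_1^{-n}\mapsto v_n$ defines a map $\sQ\to\sM$.

A non-zero element of $\sQ_y$ has the form $L\otimes\xi_1^{-n}$ with $0\neq L\in\cO_{\sX,y}[\partial_1]$. This ring is a noetherian domain, so by the Ore condition $L'\partial_1^n=L''L$ for some $L'\neq0$ and $L''$. If $Lv_n=0$, then $L'[w]=L''Lv_n=0$, contradicting Lemma \ref{lem:nontorsion}.
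\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

\begin{proof}[Proof of part (1)]
The dual of the Koszul resolution of $\cM$ is the same kind of complex, with $\alpha$ replaced by $-1-\alpha$. So $\cM$ is holonomic. On $\Gamma(\fP,\delta)=W\otimes_KK'$, the operator $\theta-\alpha$ multiplies $\xi^\nu$ by $-(\nu_1+1+\alpha)$. It is bijective by \eqref{eq:alpha}, and hence $\bR\!\Hom(\cM,\delta)=0$.

Put $\sN=\Lsp\delta$, which is the Koszul complex of right multiplication by the $t_i$ on $\sE$. The same Koszul complex on $\sD_\sX$ resolves $\sB=\sD_\sX/\sum_i\sD_\sX t_i$, a skyscraper sheaf at $y$. The inclusion $\sD_\sX\subset\sE$ thus gives a map $\sB\to\sN$ in $\bD(\sD_\sX)$. On derived global sections it is the inclusion $K[\xi]\otimes K'\subset W\otimes K'$. Together with Lemma \ref{lem:Q}, it yields a commutative square
\[
\begin{array}{ccc}
\Ext^d_{\sD_\sX}(\sM,\sB)&\longrightarrow&\Ext^d_{\sD_\sX}(\sM,\sN)\\[2pt]
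\downarrow&&\downarrow\\[2pt]
\Ext^d_{\sD_\sX}(\sQ,\sB)&\longrightarrow&\Ext^d_{\sD_\sX}(\sQ,\sN).
\end{array}
\]
We show that the left arrow is surjective and the bottom arrow is non-zero. This implies that the top right group is non-zero, as required.

The groups on the left are $\Ext$ groups of stalks at $y$. The stalk $\sB_y$ is the top local cohomology of the regular local ring $\cO_{\sX,y}$, so it is injective over that ring. The Spencer complex resolves any $\sD_{\sX,y}$-module $T$, in length $d$, by modules induced from $\cO_{\sX,y}$. Hence $\Ext^{d+1}_{\sD_{\sX,y}}(T,\sB_y)=0$. Taking $T=\sM_y/\sQ_y$ gives the surjectivity.

By adjunction, the bottom arrow is the map
\[ \Ext^d_{K[\xi]}(S,K[\xi])\to\Ext^d_{K[\xi]}(S,W) \]
tensored with $K'$. Let $N$ be $K[\xi]$ or $W$, and let $N'$ be $K[\xi_1]$ or $W'$ accordingly. The module $S$ is the colimit of copies of $K[\xi]/(\xi_2,\ldots,\xi_d)$ under multiplication by $\xi_1$, and
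\[ \bR\!\Hom_{K[\xi]}(K[\xi]/(\xi_2,\ldots,\xi_d),N)=N'[1-d]. \]
Therefore
\[ \Ext^d_{K[\xi]}(S,N)={\varprojlim_n}^1\,\xi_1^nN'=K[[\xi_1]]/N'. \]
So the bottom arrow comes from the surjection $K[[\xi_1]]/K[\xi_1]\to K[[\xi_1]]/W'$, whose target is non-zero.
\end{proof}

\begin{proof}[Proof of part (2)]
Now let $\fP$ be arbitrary. The maps
\[ \Hom(\Ddag,\delta[q])\to\Hom(\sE,\Lsp\delta[q]) \]
are injective, as one sees by evaluating at the section $1$ of $\sE$. If $\sp^!$ were full, they would be bijective for all $q$. We have $\delta=\bR j_*j^{-1}\delta$ for the inclusion $j\colon\fU\to\fP$. So by Lemma \ref{lem:open} and adjunction, the corresponding maps on $\fU$ would be bijective too. Using the Koszul resolution, we could then replace $\sD^\dagger_{\fU\Q}$ by $\cM$, contradicting part (1).
\end{proof}

\begin{thebibliography}{HSS21}

\bibitem[AC18]{AC18} T. Abe and D. Caro, \emph{Theory of weights in $p$-adic cohomology}, Amer. J. Math. \textbf{140} (2018).

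\bibitem[AL22]{AL22} T. Abe and C. Lazda, \emph{A comparison between compactly supported rigid and $\sD$-module cohomology}, arXiv:2208.10137.

\bibitem[BK17]{BK17} O. Ben-Bassat and K. Kremnizer, \emph{Non-Archimedean analytic geometry as relative algebraic geometry}, Ann. Fac. Sci. Toulouse Math. \textbf{26} (2017).

\bibitem[Ber96]{Ber96} P. Berthelot, \emph{$\sD$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. \textbf{29} (1996).

\bibitem[Ber00]{Ber00} P. Berthelot, \emph{$\sD$-modules arithm\'etiques II. Descente par Frobenius}, M\'em. Soc. Math. Fr. \textbf{81} (2000).

\bibitem[Ber02]{Ber02} P. Berthelot, \emph{Introduction \`a la th\'eorie arithm\'etique des $\sD$-modules}, Ast\'erisque \textbf{279} (2002).

\bibitem[BB18]{BB18} T. Bitoun and A. Bode, \emph{Extending meromorphic connections to coadmissible D-cap-modules}, arXiv:1812.05000.

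\bibitem[Bod21]{Bod21} A. Bode, \emph{Six operations for D-cap-modules on rigid analytic spaces}, arXiv:2110.09398.

\bibitem[Car11]{Car11} D. Caro, \emph{Holonomie sans structure de Frobenius et crit\`eres d'holonomie}, Ann. Inst. Fourier \textbf{61} (2011).

\bibitem[CT12]{CT12} D. Caro and N. Tsuzuki, \emph{Overholonomicity of overconvergent $F$-isocrystals over smooth varieties}, Ann. of Math. \textbf{176} (2012).

\bibitem[FK18]{FK18} K. Fujiwara and F. Kato, \emph{Foundations of rigid geometry I}, European Mathematical Society, 2018.

\bibitem[GL91]{GL91} W. Geigle and H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra \textbf{144} (1991).

\bibitem[HSS21]{HSS21} C. Huyghe, T. Schmidt and M. Strauch, \emph{Arithmetic structures for differential operators on formal schemes}, Nagoya Math. J. \textbf{243} (2021).

\bibitem[Kol26]{Kol26} D. Kolar, \emph{Solid arithmetic D-modules}, arXiv:2610.39799.

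\bibitem[Laz23]{Laz23} C. Lazda, \emph{Rigidification of arithmetic $\sD$-modules and an overconvergent Riemann--Hilbert correspondence}, arXiv:2304.07181.

\bibitem[LS14]{LS14} B. Le Stum, \emph{Constructible $\nabla$-modules on curves}, Selecta Math. \textbf{20} (2014).

\bibitem[LS16]{LS16} B. Le Stum, \emph{Constructible isocrystals}, Algebra Number Theory \textbf{10} (2016).

\bibitem[PS00]{PS00} F. Prosmans and J.-P. Schneiders, \emph{A topological reconstruction theorem for $\sD^\infty$-modules}, Duke Math. J. \textbf{102} (2000).

\bibitem[Qin26]{Qin26} J. Qin, \emph{The arithmetic de Rham stack}, arXiv:2608.20203.

\bibitem[Sch02]{Sch02} P. Schneider, \emph{Nonarchimedean functional analysis}, Springer, 2002.

\bibitem[Sch99]{Sch99} J.-P. Schneiders, \emph{Quasi-abelian categories and sheaves}, M\'em. Soc. Math. Fr. \textbf{76} (1999).

\bibitem[Soo25]{Soo25} A. Soor, \emph{D-cap modules are quasi-coherent sheaves on an analytic stack}, arXiv:2511.07792.

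\bibitem[Tay72]{Tay72} J. L. Taylor, \emph{A general framework for a multi-operator functional calculus}, Adv. Math. \textbf{9} (1972).

\bibitem[Vir00]{Vir00} A. Virrion, \emph{Dualit\'e locale et holonomie pour les $\sD$-modules arithm\'etiques}, Bull. Soc. Math. France \textbf{128} (2000).

\bibitem[Wie25]{Wie25} F. Wiersig, \emph{A fully faithful $p$-adic Riemann--Hilbert functor for coadmissible D-cap-modules}, arXiv:2506.12601.

\end{thebibliography}

\end{document}
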